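\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times}
\DeclareMathOperator{\ath}{artanh}
\newcommand{\Kb}{\overline{K^0}}
\newcommand{\dkp}{\Delta_{K\pi}}
\newcommand{\lrd}{\overset{\leftrightarrow}{\partial}}
\begin{document}

\begin{center}
{\bf NEUTRAL MESONS IN QUANTUM FIELD THEORY:\\[2pt]
AN EXACT MASS MATRIX, AND THE SIZE OF APPARENT $\boldsymbol{TCP}$ VIOLATION}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:}
The momentum dependence of the neutral kaon propagator has been held to forbid a
constant mass matrix, and to split the $CP$ violating parameters $\epsilon_S$
and $\epsilon_L$ by about $10^{-17}$ in a $TCP$ invariant theory. We prove that
both effects depend on the choice of interpolating field. For any number of
narrow, quasi-degenerate unstable mesons we construct hermitian fields whose
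full propagator is exactly that of a constant $TCP$ symmetric mass matrix, up to
contact terms, throughout the resonance region. We also find all invariants of
the propagator under changes of field; $\epsilon_S-\epsilon_L$ is not one of
them. In observables it is replaced by a cross ratio $\zeta$ of pole residues.
In the Standard Model, $\zeta$ is of first order in the Fermi constant, and a
low energy theorem fixes its modulus and phase from $K\to\pi\pi$. For $K_{e3}$
decays at vanishing dilepton mass, $|\zeta|\approx6\times10^{-9}$. The
semi-leptonic asymmetry $A_{TCP}$, so far considered a null test, then varies
with time by $3\times10^{-9}$ although $TCP$ is conserved.

\section{INTRODUCTION}

Neutral kaon experiments are analyzed with the constant mass matrix of Lee,
Oehme and Yang \cite{LOY}, in which $TCP$ invariance implies
$\epsilon_S=\epsilon_L$. Since they provide some of the sharpest tests of $TCP$,
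one needs to know how far this description holds in Quantum Field Theory (QFT),
and how large a false signal a $TCP$ invariant theory can give.

Machet, Novikov and Vysotsky \cite{MNV,Novikov} defined $K_S$ and $K_L$ by the
poles of the full propagator. Like Azimov \cite{Azimov}, they found
$\epsilon_S\neq\epsilon_L$. They concluded that no constant mass matrix
reproduces the propagating states. Assuming the $\Delta S=\Delta Q$ rule, they
estimated the difference $\delta_S-\delta_L$ of the semi-leptonic charge
asymmetries at $10^{-17}$ and obtained $A_{TCP}=0$. The constant matrix also
appears as an approximation in \cite{Beuthe,Khalfin} and, more recently, in
\cite{Cao}. The pole part of a mixed propagator is known to factorize with
complex wave function factors \cite{Poles}, and effective theories of unstable
particles use constant complex masses \cite{Beneke}. Complex factors, however,
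conflict with the hermiticity of the fields \cite{Herm}, and they leave the
non-pole part undetermined.

We show that an exact mass matrix exists for hermitian fields, and we calculate
the false signal. The paper is organized as follows.

$\bullet$ Section \ref{sec:prop} states the hypotheses and defines the allowed
changes of field.

$\bullet$ Section \ref{sec:mass} deals with the mass matrix.

\quad$\ast$ We bring the propagator, non-pole absorptive part included, to the
Lee--Oehme--Yang form (\ref{eq:main}), to all orders in the weak interaction.

\quad$\ast$ We find a necessary and sufficient condition for two propagators to
differ only by a change of field, and we show that $\epsilon_S-\epsilon_L$ can
be tuned at will. The independence of the $S$ matrix from the choice of field
is classical \cite{KOS}, and a similar ambiguity is known for off-shell
$\rho$--$\omega$ mixing \cite{CohenMiller}. To our knowledge, the normal form
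and the classification are new.

$\bullet$ Section \ref{sec:obs} expresses $\delta_S-\delta_L$ and $A_{TCP}$
through quantities that do not depend on the field. The results of \cite{MNV}
and those of Quantum Mechanics appear as special cases.

$\bullet$ Section \ref{sec:SM} evaluates these quantities in the Standard Model,
where the $\Delta S=-\Delta Q$ amplitude dominates them. The relative size of
this amplitude, $10^{-6}$--$10^{-7}$, has long been known \cite{Luke}. Its
product with $\epsilon$ was kept in \cite{DIP}, without rescattering phases, and
bounded from data. We add a non-perturbative relation to $K\to\pi\pi$, which
reveals a large strong phase, and we derive the resulting asymmetries.

$\bullet$ The appendix checks this relation in chiral perturbation theory.

As in \cite{MNV}, the resonances are treated as isolated poles; radiative
corrections are neglected.

\section{THE PROPAGATOR; CHANGES OF FIELD}
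\label{sec:prop}

\subsection{NOTATIONS AND HYPOTHESES}

We use hermitian fields, $\varphi_{K^0}=(\phi_1+i\phi_2)/\sqrt2$. The two
diagonal elements of the propagator in the $(K^0,\Kb)$ basis differ by
$i(\Delta_{21}-\Delta_{12})$. Their equality, which is the constraint set by
$TCP$ \cite{MNV}, therefore reads $\Delta=\Delta^T$ in the hermitian basis. We
allow any number $N$ of hermitian fields.

Let $m$ be the common mass in the absence of weak interactions, $z=p^2$, and
$w=z-m^2$. Let $g\propto G_F^2$ measure the weak self-energy; for kaons
$g\sim\Gamma_S/m\sim10^{-14}$. A matrix function $F(w,g)$ will be called
{\em regular} if it is holomorphic near $w=g=0$. Its disc of analyticity in $w$
thus does not shrink with the widths. We write
\begin{equation}
\bar F(w,g)=\overline{F(\bar w,\bar g)},\qquad
\Re F=\frac{F+\bar F}{2},\qquad \Im F=\frac{F-\bar F}{2i},
\end{equation}
with no transposition, and call $F$ {\em real} if $\Im F=0$. If $F$ is regular,
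so are $\Re F$ and $\Im F$.

The propagator is continued from the upper side of the cut, and its spectral
function is $\rho=-\Im\Delta/\pi$. We assume the following.

\medskip
(H1) $\Delta^{-1}(w,g)$ is regular and symmetric.

(H2) $\Delta^{-1}(w,0)=w+O(w^2)$, and this function is real.

(H3) $\Delta^{-1}(0,g)=-gH_0+O(g^2)$, where $\gamma_0=-\Im H_0$ is positive
definite.
\medskip

(H1) excludes a threshold at the meson mass. (H2) says that the mesons are stable
and degenerate at $g=0$. (H3) says that every superposition of them decays at
order $g$.\footnote{For kaons, (H3) is the strict form of the Lee--Wolfenstein
inequality \cite{BS}, $|\langle K_L|K_S\rangle|<0.06$. The measured overlap is
$3\times10^{-3}$.} All statements below are for sufficiently small $g$, in a disc
$|w|<w_0$ that does not depend on $g$.

\subsection{ADMISSIBLE CHANGES OF FIELD}
\label{sub:adm}

Let $R(w,g)$ be real and regular, with $R(0,0)$ orthogonal. The fields
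\begin{equation}
\phi'=R(-\Box-m^2,g)\,\phi
\end{equation}
are hermitian, transform under $TCP$ like $\phi$, and interpolate the same
mesons. They are local if $R$ is a polynomial in $w$. Otherwise they are defined
for invariant masses in the resonance region, where $R$ is a uniform limit of
polynomials. Regularity forbids an $R$ that varies on the scale of the widths.

The spectral function becomes $R\rho R^T$, so that
\begin{equation}
\Delta'=R\,\Delta\,R^T+C,\qquad C\ \text{real, regular and symmetric}.
\label{eq:equiv}
\end{equation}
$C$ has neither pole nor discontinuity and represents contact terms. We call two
propagators {\em equivalent} when they are related by (\ref{eq:equiv}).

Equivalent propagators have the same poles. With $D=(R\Delta R^T)^{-1}$ one has
$\Delta'^{-1}=D(1+CD)^{-1}$ and $D(0,0)=0$. Hence $\Delta'$ also satisfies
(H1)--(H3), with
\begin{equation}
H_0'=R(0,0)\,H_0\,R(0,0)^T .
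\label{eq:H0}
\end{equation}

\section{AN EXACT CONSTANT MASS MATRIX}
\label{sec:mass}

\subsection{CONSTRUCTION}

We first isolate the pole part, then normalize it, and finally remove the
absorptive part of the remainder.

\subsubsection{The pole part}

Expand $\Delta^{-1}=\sum_k D_k(g)w^k$ and consider the equation
\begin{equation}
\sum_k D_k(g)\,h^k=0
\label{eq:root}
\end{equation}
for an $N\times N$ matrix $h$. It holds at $h=0$, $g=0$, where its derivative
with respect to $h$ is $D_1(0)=1$. The implicit function theorem gives a regular
solution $h(g)=gH_0+O(g^2)$.

Subtract (\ref{eq:root}) from $\Delta^{-1}$ and use
\begin{equation}
w^k-h^k=\Big(\sum_{j=0}^{k-1}w^{k-1-j}h^j\Big)(w-h).
\label{eq:div}
\end{equation}
This gives $\Delta^{-1}=E\,(w-h)$, with $E$ regular and $E(0,0)=1$. Write
$E^{-1}=\sum_k w^kG_k(g)$ and use (\ref{eq:div}) again:
\begin{equation}
\Delta=(w-h)^{-1}\mu+\text{regular},\qquad \mu=\sum_k h^kG_k=1+O(g).
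\end{equation}
The matrices $\mu$ and $h\mu$ are the integrals of $\Delta/2\pi i$ and
$w\Delta/2\pi i$ around all the poles, so both are symmetric. Define
$Z=\mu^{1/2}$ by the binomial series, and $g\hat H=Z^{-1}(h\mu)Z^{-1}$. Then $Z$
and $\hat H$ are regular and symmetric, $\hat H(0)=H_0$, and the pole part is
\begin{equation}
\Delta_{pole}=(w-h)^{-1}\mu=\mu\,(w-h^T)^{-1}=Z\,(w-g\hat H)^{-1}Z .
\label{eq:pole}
\end{equation}
For simple poles this is the known factorization of residues \cite{Poles}. The
derivation above also covers coinciding poles.

\subsubsection{Complex normalization by a hermitian local field}
\label{sub:local}

$Z$ is complex in general, so no constant rescaling of hermitian fields removes
it. A derivative term does. At the poles $w$ acts as the matrix $h$, and the
imaginary part of $h$ is invertible because the mesons decay.

Let $Y(g)$ be {\em any} complex regular matrix with $Y(0)=1$, and set
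\begin{equation}
R_1=(\Im Y)(\Im h)^{-1},\qquad R_0=\Re Y-R_1\,\Re h .
\label{eq:R01}
\end{equation}
Since $\Im Y=O(g)$ and $\Im h=-g(\gamma_0+O(g))$, (H3) makes these two real
matrices regular, with $R_0(0)=1$. They satisfy $R_0+R_1h=Y$, that is,
$R_0+wR_1=Y+R_1(w-h)$. By (\ref{eq:pole}), $(w-h)\Delta_{pole}$ and
$\Delta_{pole}(w-h^T)$ both equal $\mu$ and have no pole. Therefore
\begin{equation}
\Delta_1\equiv(R_0+wR_1)\,\Delta\,(R_0+wR_1)^T
=Y\Delta_{pole}Y^T+\text{regular}.
\label{eq:Y}
\end{equation}

We choose $Y=\mathcal O Z^{-1}$, where $\mathcal O(g)$ is any regular complex
matrix with $\mathcal O^T\mathcal O=1$ and $\mathcal O(0)=1$, for example
$\mathcal O=1$. Then
\begin{equation}
\Delta_1=\Lambda^{-1}+B,\qquad \Lambda=w-gH,\qquad
H=\mathcal O\hat H\mathcal O^T=H^T,
\label{eq:D1}
\end{equation}
with $B$ regular and symmetric.

\subsubsection{The non-pole part}

$B$ is not yet a contact term, because it contributes to the spectral function.
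At $g=0$ both $\Delta_1$ and $\Lambda^{-1}$ are real. Hence $\Im B=-g\,b$, with
$b$ real, regular and symmetric. Put $\gamma=-\Im H=\gamma_0+O(g)$ and
\begin{equation}
Q=\bar\Lambda\,\gamma^{-1}\Lambda
=(w-g\Re H)\,\gamma^{-1}(w-g\Re H)+g^2\gamma .
\end{equation}
$Q$ is real, regular and symmetric, and $Q(0,0)=0$. From
$\bar\Lambda-\Lambda=-2ig\gamma$ one gets
$\Im(\Lambda^{-1})=-g\Lambda^{-1}\gamma\bar\Lambda^{-1}=-gQ^{-1}$, so that
\begin{equation}
\Im\Delta_1=-g\,(1+bQ)\,Q^{-1}.
\end{equation}
The binomial series
\begin{equation}
R_2=(1+bQ)^{-1/2}
\end{equation}
is real and regular. The identity $Q^{-1}(Qb)^n=(bQ)^nQ^{-1}$ gives
$Q^{-1}R_2^T=R_2Q^{-1}$, and thus
\begin{equation}
\Im\big(R_2\Delta_1R_2^T\big)=-g\,R_2(1+bQ)R_2\,Q^{-1}=\Im(\Lambda^{-1}).
\label{eq:imag}
\end{equation}
Moreover $R_2=1+WQ$ with $W$ regular. Both $Q\Lambda^{-1}=\bar\Lambda\gamma^{-1}$
and its transpose $\Lambda^{-1}Q$ are regular. So
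$R_2\Delta_1R_2^T-\Lambda^{-1}$ is regular, and it is real by (\ref{eq:imag}).
With $R=R_2(R_0+wR_1)$, we have proved our first result.

\medskip
{\em Every propagator satisfying (H1)--(H3) is equivalent to
\begin{equation}
\Delta'(z)=(z-\mathcal M)^{-1},\qquad
\mathcal M=m^2+gH=\mathcal M^T,\qquad i(\mathcal M-\mathcal M^\dagger)>0,
\label{eq:main}
\end{equation}
where $\mathcal M$ does not depend on $z$ and has the exact poles as its
eigenvalues. The pole part already takes this form for the local fields
$[R_0-R_1(\Box+m^2)]\phi$.}

\subsection{EIGENSTATES AND UNITARITY}

From now on the eigenvalues of $H_0$ are taken to be distinct. The residue of
$\Delta$ at the pole $z_j=M_j^2$ is then $v_jv_j^T$. For kaons, the parameters of
the propagating ``in'' states of \cite{MNV} are given by
\begin{equation}
v_S\propto(1,\,-i\epsilon_S)^T,\qquad v_L\propto(i\epsilon_L,\,1)^T,\qquad
v_S^Tv_L\propto\epsilon_S-\epsilon_L .
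\end{equation}
For the propagator (\ref{eq:main}), the $v_j$ are the eigenvectors of one
symmetric matrix. Therefore
\begin{equation}
\epsilon_S=\epsilon_L,\qquad v_Sv_S^T+v_Lv_L^T=1
\end{equation}
hold exactly. The propagating states are complete, and no spurious states are
needed. The obstruction found in \cite{MNV} is real for a given field, and
disappears when the field may be changed.

Unitarity also takes its quantum mechanical form. For real $z$, define the
vertices $V_n$ by
$\langle n,out|\phi'^T(0)|0\rangle=V_n(z)(z-\mathcal M)^{-1}$. With phase space
included in the sum,
$\rho'=\bar\Lambda^{-1}(\sum_nV_n^\dagger V_n)\Lambda^{-1}$, while
(\ref{eq:main}) gives $\pi\rho'=g\bar\Lambda^{-1}\gamma\Lambda^{-1}$. Hence
$2\pi\sum_nV_n^\dagger V_n=i(\mathcal M-\mathcal M^\dagger)$, and
\begin{equation}
i(z_S-\bar z_L)\,v_L^\dagger v_S=2\pi\sum_n\overline{(V_nv_L)}\,(V_nv_S).
\end{equation}
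This is the Bell--Steinberger relation \cite{BS}. For the fields $\phi'$ it holds
without correction at every real $z$ in the resonance region.\footnote{There is
no conflict with Khalfin's theorem \cite{Khalfin}. The spectrum stays bounded
from below, and (\ref{eq:main}) does not constrain it outside $|w|<w_0$, where
the non-exponential terms of the time evolution originate.}

\subsection{THE INVARIANTS OF THE PROPAGATOR}

Equivalent propagators have the same poles and obey (\ref{eq:H0}). Let us prove
the converse.

Suppose that $\Delta$ and $\Delta'$ have these two properties. After a real
orthogonal transformation, $H_0'=H_0$. The matrices $\hat H$ and $\hat H'$ of
(\ref{eq:pole}) then have the same simple eigenvalues and coincide at $g=0$.
Their spectral projectors $\Pi_j$, $\Pi_j'$ are regular and symmetric. The matrix
$\mathcal U=\sum_j\Pi'_j\Pi_j$ satisfies $\mathcal U(0)=1$ and
$\hat H'\mathcal U=\mathcal U\hat H$. Transposing this relation shows that
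$\mathcal U^T\mathcal U$ commutes with $\hat H$. Consequently
$\mathcal O=\mathcal U(\mathcal U^T\mathcal U)^{-1/2}$ is orthogonal, and
$\hat H'=\mathcal O\hat H\mathcal O^T$.

Use this $\mathcal O$ in (\ref{eq:D1}) for $\Delta$, and the identity for
$\Delta'$. Both propagators are then equivalent to $(w-g\hat H')^{-1}$. We
conclude:

\medskip
{\em Two propagators satisfying (H1)--(H3), with non-degenerate $H_0$, are
equivalent if and only if they have the same poles $z_j(g)$ and their lowest
order mass matrices agree up to a real orthogonal transformation.}
\medskip

For $N=2$, $H_0$ has five real parameters up to rotations. Four are fixed by the
poles, and the fifth is the lowest order value of $|\langle K_L|K_S\rangle|$. No
higher order correction to a mixing parameter can be defined from the propagator
alone.

\subsection{THE DIFFERENCE $\boldsymbol{\epsilon_S-\epsilon_L}$ IS A CONVENTION}

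By (\ref{eq:Y}), a local change of field sends $v_j$ to $Yv_j$, with $Y=1+O(g)$
arbitrary. Thus $\epsilon_S-\epsilon_L$ can be made equal to any regular function
of $g$ that vanishes at $g=0$.

This remains true if the kaon field is required to have definite strangeness at
$g=0$, even off shell. Take, with $\beta$ and $\kappa$ real,
\begin{equation}
\varphi'_{K^0}=\big[1-i\beta(\Box+m^2)\big]\varphi_{K^0}
+ig\kappa\,\varphi_{K^0}^\dagger .
\end{equation}
The ratios of the $\Kb$ to the $K^0$ component of $v_j$ are
$r_S=\frac{1-\epsilon_S}{1+\epsilon_S}$ and
$r_L=-\frac{1-\epsilon_L}{1+\epsilon_L}$. With $w_j=z_j-m^2$, they become
\begin{equation}
r_j'=\frac{(1-i\beta w_j)\,r_j-ig\kappa}{1+i\beta w_j+ig\kappa\,r_j}.
\end{equation}
So $\ath\epsilon_S-\ath\epsilon_L=\frac12\ln(-r_L/r_S)$ is shifted by
\begin{equation}
i\beta\,(z_S-z_L)+ig\kappa\,(r_S+1/r_S)+O(g^2).
\end{equation}
For kaons $r_S+1/r_S\approx2$, whereas $z_S-z_L$ has comparable real and
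imaginary parts. The two coefficients are therefore independent over the reals.
After division by $g$, the implicit function theorem provides $\beta(g)$ and
$\kappa(g)$ for any prescribed shift of order $g$. Values
$\beta m^2\sim\kappa\sim10^{-3}$ suffice to cancel a difference of $10^{-17}$.

\section{PHYSICAL PROCESSES; INVARIANT FORM OF THE ASYMMETRIES}
\label{sec:obs}

\subsection{TWO CROSS RATIOS}

A change of field moves terms between the propagator and the vertices. It does
not affect the residues of a complete production and decay amplitude, which
factorize as $A_jP_j$.

Let $A_j^+$ and $A_j^-$ be the decay factors for $\pi^-\ell^+\nu$ and
$\pi^+\ell^-\bar\nu$, in $CP$ conjugate configurations. Let $P_j^+$ and $P_j^-$
be the production factors for a $K^0$ tag and a $\Kb$ tag. The quantities
\begin{equation}
e^{2\zeta}=-\frac{A_S^+A_L^-}{A_L^+A_S^-},\qquad
e^{2\zeta_P}=-\frac{P_L^+P_S^-}{P_S^+P_L^-}
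\label{eq:cross}
\end{equation}
depend neither on the field nor on any phase or normalization. The charge
asymmetries obey $\ath\delta_j=\ln|A_j^+/A_j^-|$, so that
\begin{equation}
\ath\delta_S-\ath\delta_L=2\,\Re\zeta .
\label{eq:dSL}
\end{equation}

As in \cite{MNV}, $A_{TCP}$ compares $\Kb\to\pi^+\ell^-\bar\nu$ with
$K^0\to\pi^-\ell^+\nu$. In terms of the pole contributions,
\begin{equation}
\ath A_{TCP}(t)=\ln\left|\frac{\mathcal A^-(t)}{\mathcal A^+(t)}\right|,\qquad
\mathcal A^\pm(t)=\sum_{j=S,L}A_j^\pm P_j^\pm e^{-iM_jt}.
\end{equation}
Set $e^{2a_\pm}=A_S^\pm P_S^\pm/(A_L^\pm P_L^\pm)$, so that
$a_+-a_-=\zeta-\zeta_P$, and let $\theta=\frac i2(M_S-M_L)t$. Up to a common
factor, $\mathcal A^\pm(t)/\mathcal A^\pm(0)$ equals
$\cosh(a_\pm-\theta)/\cosh a_\pm$. Hence
\begin{equation}
\ath A_{TCP}(t)-\ath A_{TCP}(0)
=\ln\left|\frac{1-\tanh a_-\tanh\theta}{1-\tanh a_+\tanh\theta}\right| .
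\label{eq:exactA}
\end{equation}
To first order in $a_\pm$, with $\Delta m=m_L-m_S$ and
$\Delta\Gamma=\Gamma_S-\Gamma_L$, this is
\begin{equation}
A_{TCP}(t)-A_{TCP}(0)=
\frac{\Re(\zeta-\zeta_P)\sinh\frac{\Delta\Gamma t}{2}
+\Im(\zeta-\zeta_P)\sin\Delta m\,t}
{\cosh\frac{\Delta\Gamma t}{2}+\cos\Delta m\,t}.
\label{eq:Alin}
\end{equation}

\subsection{THREE SPECIAL CASES}

$\bullet$ In Quantum Mechanics with a $TCP$ violating mass matrix and
$\Delta S=\Delta Q$, one has $A_j^-/A_j^+=r_j$. Expanding $K^0$ and $\Kb$ on the
eigenstates gives $P_L^+/P_S^+=-r_S/r_L$ and $P_L^-/P_S^-=-1$. Thus
$\zeta=-\zeta_P\approx\epsilon_S-\epsilon_L$, which is the usual result
$A_{TCP}(\infty)=\delta_S-\delta_L$.

$\bullet$ In \cite{MNV}, production and decay couple with constant strength to
the same flavor fields. Then $A_j^-/A_j^+=P_j^+/P_j^-=r_j$, and
$\zeta=\zeta_P\approx\epsilon_S-\epsilon_L$. We recover
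$\delta_S\neq\delta_L$ together with $A_{TCP}=0$. The cancellation takes place
because production has been assumed to be the $TCP$ image of decay.

$\bullet$ In the Standard Model with strong production, the tag is correct up to
$\Delta S=2$ effects, so $\zeta_P=O(G_F^2)$. By (\ref{eq:main}) the eigenstates
can be taken to be exactly $|K^0\rangle\pm r|\Kb\rangle$. We define flavor
amplitudes by $A_{S,L}=A(K^0)\pm rA(\Kb)$; they differ from the usual
perturbative amplitudes only at relative order $G_F^2$. Then (\ref{eq:cross})
gives
\begin{equation}
\zeta=\ath\lambda_+-\ath\lambda_-,\qquad
\lambda_+=r\,\frac{A(\Kb\to\ell^+)}{A(K^0\to\ell^+)},\qquad
\lambda_-=\frac1r\,\frac{A(K^0\to\ell^-)}{A(\Kb\to\ell^-)} .
\label{eq:lambda}
\end{equation}
Both $\lambda_\pm$ are of first order in $G_F$. We now show that they do not
cancel.

\section{THE STANDARD MODEL VALUE OF $\boldsymbol\zeta$}
\label{sec:SM}

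\subsection{A LOW ENERGY THEOREM}

Since $\zeta$ is rephasing invariant, we may use the phases of the chiral
Lagrangian. There $V_{ud}$ and $V_{us}$ are positive and
$CP|K^0\rangle=-|\Kb\rangle$. Let $q=p_K-p_\pi$, $\dkp=m_K^2-m_\pi^2$ and
$J^\mu=\bar u_L\gamma^\mu d_L$, with
$\langle0|J^\mu|\pi^-(q)\rangle=-\frac i2f_\pi q^\mu$. Let $\mathcal L_W$ be the
non-leptonic $\Delta S=1$ Lagrangian.

The allowed and forbidden amplitudes for $\pi^+\ell^-\bar\nu$ contain the same
lepton current. It multiplies, respectively, $V_{us}$ and $V_{ud}$ times
\begin{align}
\langle\pi^+|\bar u_L\gamma^\mu s_L|\Kb\rangle
&=\tfrac12\big[f_+(p_K+p_\pi)^\mu+f_-q^\mu\big],\\
T^\mu\equiv i\!\int\! d^4y\,
\langle\pi^+|T\{J^\mu(0)\mathcal L_W(y)\}|K^0\rangle
&=\tfrac12\big[F_+(p_K+p_\pi)^\mu+F_-q^\mu\big].
\end{align}
$T^\mu$ cannot vanish, because it has the pion pole
\begin{equation}
F_-(q^2)\simeq\frac{-if_\pi\,\mathcal A(K^0\to\pi^+\pi^-)}{m_\pi^2-q^2}.
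\label{eq:pion}
\end{equation}
The $\Delta S=\Delta Q$ rule is thus broken by the same decay that gives $K_S$
its width.

Only $F_+$ matters for electrons. We obtain it by the reasoning of Goldberger,
Treiman and Adler \cite{GT}. The divergence $q_\mu T^\mu$ is the sum of a term
containing $\partial_\mu J^\mu$ and of an equal time commutator.

Electroweak penguins aside, the $\Delta I=1/2$ part of the operator that
annihilates $K^0$ transforms under $SU(2)_L$ like the field $d_L$. This field
commutes with the charge $\int d^3x\,u_L^\dagger d_L$. A Schwinger term would
require an operator of dimension less than six with the flavors
$\bar s\bar udd$, and there is none. The commutator therefore vanishes for the
$\Delta I=1/2$ interaction.

For $m_u=m_d=0$ the current is also conserved, so $m_K^2F_++q^2F_-=0$. Letting
$q^2\to0$ and using (\ref{eq:pion}), we obtain our second result.

\medskip
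{\em For the $\Delta I=1/2$ interaction and massless $u$ and $d$ quarks, to all
orders in the strong interaction and in $m_s$,
\begin{equation}
F_+(0)=\frac{-if_\pi\,\mathcal A(K^0\to\pi^+\pi^-)}{\dkp}.
\label{eq:LET}
\end{equation}}

For massive quarks, $\partial_\mu J^\mu$ is an interpolating field for the pion.
The same identity then gives (\ref{eq:LET}) with one pion continued from
$q^2=m_\pi^2$ to $q^2=0$. The expected change is of relative order
$m_\pi^2/m_K^2$.

\subsection{SEMI-LEPTONIC ASYMMETRIES}

\subsubsection{The cross ratio for $\boldsymbol{K_{e3}}$}

The $\Delta I=1/2$ amplitudes are
\begin{equation}
\mathcal A(K^0\to\pi^+\pi^-)=iA_0e^{i(\delta_0+\xi)},\qquad
\mathcal A(\Kb\to\pi^+\pi^-)=-iA_0e^{i(\delta_0-\xi)},
\end{equation}
where $\delta_0$ is the $\pi\pi$ phase shift and $\xi$ is the weak
phase.\footnote{$A_0>0$ corresponds to the standard sign $g_8>0$ of the octet
coupling \cite{Review}. Only the overall sign of $\zeta$ depends on it.} Let
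$\epsilon_K$ be the measured ratio of the $K_L$ and $K_S$ amplitudes for two
pions with $I=0$. Its definition gives
$r=-e^{2i\xi}(1-\epsilon_K)/(1+\epsilon_K)$.

At $q^2=0$ and $m_e=0$, (\ref{eq:LET}) yields
\begin{equation}
\frac{A(K^0\to e^-)}{A(\Kb\to e^-)}=Xe^{i(\delta_0+\xi)},\qquad
X=\frac{V_{ud}\,f_\pi A_0}{V_{us}f_+(0)\,\dkp}.
\end{equation}
The conjugate ratio follows from $\xi\to-\xi$, since strong interactions conserve
$CP$. Hence
\begin{equation}
\lambda_\pm=-Xe^{i\delta_0}
\left[e^{i\xi}\,\frac{1-\epsilon_K}{1+\epsilon_K}\right]^{\pm1}.
\end{equation}
To first order in $CP$ violation, (\ref{eq:lambda}) becomes
\begin{equation}
\zeta=X\,e^{i\delta_0}\,(4\epsilon_K-2i\xi).
\label{eq:zeta}
\end{equation}
Because $A_0\propto\sqrt{\Gamma_S}$, $\zeta$ scales as
$\epsilon_K\sqrt{\Gamma_S/m_K}$. The estimate of \cite{MNV} was
$\epsilon_K\Delta m/m_K$, with $\Delta m\approx\Gamma_S/2$.

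We use the following inputs:

\quad$\ast$ $V_{ud}f_\pi=127$ MeV, $V_{us}f_+(0)=0.2165$,
$\dkp=0.228$ GeV$^2$, $\epsilon_K=2.23\times10^{-3}e^{i43.5^\circ}$ \cite{PDG};

\quad$\ast$ $A_0=2.70\times10^{-7}$ GeV and $A_2=1.21\times10^{-8}$ GeV
\cite{Review};

\quad$\ast$ $\delta_0\approx39^\circ$ and $\delta_0-\delta_2\approx48^\circ$,
each to about $1.5^\circ$ \cite{CGL};

\quad$\ast$ $\xi\approx-2\times10^{-4}$ \cite{RBC}.

\noindent They give
\begin{equation}
X=7.0\times10^{-7},\qquad \zeta\approx6.4\times10^{-9}\,e^{i84^\circ}.
\label{eq:num}
\end{equation}
The main omissions are the terms in $m_\pi^2/m_K^2\approx8\%$ and the
$\Delta I=3/2$ interaction, which contributes $7\%$ at tree level (see the
appendix). We therefore assign to $\zeta$ an uncertainty of about $15\%$ of its
modulus, in any direction of the complex plane. This is an estimate and not a
bound.

\subsubsection{The asymmetry $\boldsymbol{A_{TCP}}$}

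Insert (\ref{eq:num}) into (\ref{eq:Alin}), with $\Delta m\,\tau_S=0.474$:
\begin{equation}
A_{TCP}(3\tau_S)-A_{TCP}(0)=0.85\,\Re\zeta+0.40\,\Im\zeta
\approx3\times10^{-9}.
\end{equation}
{\em The asymmetry $A_{TCP}$ measured with semi-leptonic decays does not vanish
in the $TCP$ invariant Standard Model.} The $K^0\to K^0$ and $\Kb\to\Kb$
amplitudes remain equal, but the lepton charge does not identify the flavor to
this accuracy.

\subsubsection{The charge asymmetries}

By (\ref{eq:dSL}), $\delta_S-\delta_L$ measures only $\Re\zeta$. The strong phase
and the phase of $\epsilon_K$ happen to add up to nearly $90^\circ$. For
electrons at $q^2=0$ we find $\delta_S-\delta_L=(1\pm2)\times10^{-9}$, so our
accuracy does not determine its sign. Omitting the strong phase would give
$9\times10^{-9}$.

For muons, the pole (\ref{eq:pion}) gives a non-zero result that needs neither
the chiral limit nor the $\Delta I=1/2$ rule. After integration over the lepton
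angle at fixed $q^2$, the vector and scalar form factors do not interfere. To
first order, $\delta_S-\delta_L$ is then the rate weighted average of $2\Re\zeta$
over these two channels.

The pole occurs only in the scalar form factor $F_0=F_++q^2F_-/\dkp$. Define
$f_0$ in the same way. At $q^2=m_\pi^2$, the scalar channel carries the fraction
\begin{equation}
\sigma=\frac{3m_\mu^2\dkp^2f_0^2}
{3m_\mu^2\dkp^2f_0^2+(2m_\pi^2+m_\mu^2)\,m_K^2(m_K^2-4m_\pi^2)f_+^2}
\approx0.45
\end{equation}
of the rate. Repeat the steps leading to (\ref{eq:zeta}), with $F_0/f_0$ in place
of $F_+/f_+$ and with the complete amplitude
$A_{+-}=A_0e^{i\delta_0}+A_2e^{i\delta_2}/\sqrt2$. Neglecting
$\epsilon'/\epsilon_K$, the singular part is
\begin{align}
(\delta_S-\delta_L)(q^2)&\simeq
2\sigma\,\frac{V_{ud}f_\pi\,\Re\big[A_{+-}(4\epsilon_K-2i\xi)\big]}
{V_{us}f_0(m_\pi^2)\,\dkp}\;\frac{m_\pi^2}{m_\pi^2-q^2}\nonumber\\
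&=(7\pm2)\times10^{-10}\;\frac{m_\pi^2}{m_\pi^2-q^2}.
\end{align}
The error comes from the phase of the bracket, $83^\circ\pm2^\circ$. The formula
applies for $|q^2-m_\pi^2|\gg Xm_\pi^2$, that is, outside the narrow peak of real
$K\to\pi\pi$, $\pi\to\mu\nu$ cascades.

\subsection{TESTS OF $\boldsymbol{TCP}$}

These effects lie far below the present sensitivity to $\delta_S$, which is a few
times $10^{-3}$ \cite{KLOE}. They set the level at which $\delta_S-\delta_L$ and
$A_{TCP}$ stop being null tests.

One combination stays clean beyond this level. By (\ref{eq:dSL}) and
(\ref{eq:exactA}),
\begin{equation}
2\big[\ath A_{TCP}(\infty)-\ath A_{TCP}(0)\big]
-\big[\ath\delta_S-\ath\delta_L\big]=-2\,\Re\zeta_P+O(a_\pm^2).
\end{equation}
It is $O(G_F^2)$ in the Standard Model, while a $TCP$ violating mass matrix
contributes $2\Re(\epsilon_S-\epsilon_L)$ to it. CPLEAR removed the semi-leptonic
parameters in a similar way \cite{CPLEAR}.

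\section{CONCLUSION}

Under (H1)--(H3), a constant mass matrix describes quasi-degenerate unstable
mesons exactly in the resonance region, once the hermitian fields are suitably
chosen. For distinct poles, the invariant content of the propagator consists of
the poles and of the lowest order mass matrix. The difference
$\epsilon_S-\epsilon_L$ extracted from it is a convention.

The observation of \cite{MNV,Azimov} that $\delta_S\neq\delta_L$ is compatible
with $TCP$ survives, with the cross ratio $\zeta$ in the place of
$\epsilon_S-\epsilon_L$. In the Standard Model $\zeta$ is given by
(\ref{eq:zeta}). Its modulus exceeds the earlier estimate by more than eight
orders of magnitude, and it also enters $A_{TCP}$.

The sign of $\delta_S-\delta_L$ for electrons, and the full $q^2$ dependence of
$\zeta$, require a complete next-to-leading order or lattice calculation of
$F_+$, which we have not done.

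\appendix
\section{CHECKS OF THE LOW ENERGY THEOREM}

\subsection{TREE LEVEL}

Let $U=\exp(2i\Phi/f)$, with $f\approx f_\pi$, $\Phi_{21}=\pi^-$ and
$\Phi_{23}=K^0$. In the presence of a left-handed source $l_\mu$,
\begin{equation}
L_\mu=iU^\dagger\partial_\mu U-l_\mu
=-l_\mu-\frac2f\partial_\mu\Phi+\frac{2i}{f^2}[\Phi,\partial_\mu\Phi]
+\frac{4}{3f^3}[\Phi,[\Phi,\partial_\mu\Phi]]+\dots
\end{equation}
Mass terms aside, the lowest order Lagrangian is \cite{Review}
\begin{equation}
\mathcal L=\frac{f^2}{8}\,{\rm Tr}\,L_\mu L^\mu+\frac{f^4}{4}
\Big[G_8(L_\mu L^\mu)_{23}
+G_{27}\big(L_{\mu23}L^\mu_{11}+\tfrac23L_{\mu21}L^\mu_{13}\big)+h.c.\Big],
\end{equation}
with $G_{8,27}=-G_FV_{ud}V_{us}\,g_{8,27}/\sqrt2$. We drop weak phases here. The
two pion amplitudes are $A_0=-f\dkp(G_8+G_{27}/9)$ and
$A_2/\sqrt2=-\frac59f\dkp G_{27}$.

The current is $J^\mu=\partial\mathcal L/\partial l_{\mu12}$. The weak terms that
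annihilate $K^0$ do not contain $l_{12}$, so there is no contact diagram. The
strong part of the current is
\begin{equation}
J_\mu=\frac f2\partial_\mu\pi^-
-\frac i2\big(\sqrt2\,\pi^-\lrd_\mu\pi^0+K^0\lrd_\mu K^-\big)+\dots
\end{equation}
The relevant weak bilinears are
$c_0\,\partial K^0\partial\pi^0+c_+\,\partial\pi^-\partial K^+$, with
\begin{equation}
c_0=-\frac{f^2}{\sqrt2}(G_8-G_{27}),\qquad c_+=f^2\big(G_8+\tfrac23G_{27}\big).
\end{equation}
On shell, they amount to the substitutions $\pi^0\to-c_0m_K^2K^0/\dkp$ and
$K^-\to c_+m_\pi^2\pi^-/\dkp$ in $J_\mu$. Hence
\begin{equation}
F_+=\frac{\sqrt2\,c_0m_K^2+c_+m_\pi^2}{\dkp}
=\frac{f}{\dkp}\left[A_0-\frac{A_2}{\sqrt2}\,
\frac{2m_K^2+m_\pi^2}{\dkp}\right].
\end{equation}
The first term is (\ref{eq:LET}); at this order it holds for any $m_\pi$ and any
$q^2$. The second term is the $7\%$ correction quoted in the text.

\subsection{THE TWO PION CUT}

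Up to a total derivative, the three pion term of the current is
$J_\mu=-\vec\pi^{\,2}\partial_\mu\pi^-/f$. Take its matrix elements between an
$S$ wave pion pair of momentum $p_K$ and the final $\pi^+$, and drop terms in
$q^\mu$. They are $-ip_K^\mu/f$ for $\pi^+\pi^-$ and $-2ip_K^\mu/f$ for
$\pi^0\pi^0$.

Both pairs are produced with the $\Delta I=1/2$ amplitude $iA_0$. With
$\beta_\pi=(1-4m_\pi^2/m_K^2)^{1/2}$, unitarity adds to $F_+$ the term
\begin{equation}
\frac{i\beta_\pi}{16\pi}\,(iA_0)\Big(-\frac if-\frac12\,\frac{2i}{f}\Big)
=\frac{fA_0}{\dkp}\times\frac{i\beta_\pi(m_K^2-m_\pi^2)}{8\pi f^2}.
\end{equation}
This term does not depend on $q^2$ either. The lowest order phase shift is
$\delta_0=\beta_\pi(m_K^2-m_\pi^2/2)/(8\pi f^2)$. The cut thus reproduces the
phase predicted by (\ref{eq:LET}) exactly for $m_\pi=0$, and to about $1^\circ$
at the physical pion mass.

\end{document}
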